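# EXACT HAUSDORFF MEASURE ON THE BOUNDARY OF A GALTON–WATSON TREE WITH ARBITRARY OFFSPRING DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

We characterize the supercritical offspring distributions for which the boundary of a Galton–Watson tree has an exact Hausdorff measure. No moment condition, regularity of the gauge or absolute continuity is assumed. When $E(N\log N)<\infty$, the criterion reduces to Watanabe's condition of nondominated variation. When $E(N\log N)=\infty$, exact Hausdorff measures can still exist, but that condition is no longer sufficient. For every offspring distribution with finite mean, we also determine the Hausdorff measure of the boundary in every gauge by a deterministic scalar recursion. Two classes of examples are worked out.

## 1. Introduction

Exact Hausdorff measures on the boundary of a Galton–Watson tree were studied by Holmes [8], Hawkes [6] and Liu [9]. The most general result is due to Watanabe [13]. For an offspring variable $N$ with $E(N\log N)<\infty$, and for a certain class of gauges, he proved that an exact Hausdorff measure absolutely continuous with respect to the branching measure exists if and only if the integrated tail of $N$ is not of dominated variation. He also determined the Hausdorff measure of the boundary minus an exceptional set $\Delta$. Duquesne [3] proved Hawkes's conjectured formula under weaker tail assumptions, again with $E(N\log N)<\infty$. These works rest on density theorems for the branching measure. When the mean is finite and $E(N\log N)=\infty$, Aïdékon [1] showed, for trees without leaves, that this measure has dimension zero.

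Here we work directly with optimal covers. This lets us decide the existence problem for every offspring distribution (Theorem 1.1). When the mean is finite, it also gives the measure of the whole boundary in every gauge (Theorem 1.2).

Let $N$ be a nonconstant $\mathbb Z_+$-valued random variable with $a:=E(N)\in(1,\infty]$. Let $\mathbf T$ be the associated Galton–Watson tree, with generation sizes $Z_n$, and write $|\mathbf i|$ for the generation of a vertex $\mathbf i$. The boundary $\partial\mathbf T$ is the set of infinite rays from the root. Two rays whose last common vertex is in generation $n$ are at distance $e^{-n}$. Let $B_{\mathbf i}$ be the set of rays through $\mathbf i$.

The words "increasing" and "decreasing" are meant in the wide sense. A *gauge* is an increasing function $\phi$ on $[0,1]$, positive on $(0,1]$, with $\phi(0)=\phi(0+)=0$. Formulas for gauges are required to hold only near $0$. We put $\phi_n:=\phi(e^{-n})$ and write $\phi\text{-}H$ for the $\phi$-Hausdorff measure. A gauge is *exact* if $0<\phi\text{-}H(\partial\mathbf T)<\infty$ a.s. on $\{\partial\mathbf T\ne\varnothing\}$.

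When $a<\infty$, define
$$\alpha:=\log a,\qquad m(u):=E(N\wedge u),\qquad K(u):=a-m(u)=\int_u^\infty P(N>s)\,ds,$$
and $\kappa(r):=K(e^r)$ for $r\in\mathbb R$. A decreasing function $G$ is of *dominated variation*, written $G\in\mathcal D$, if $G>0$ and $\liminf_{x\to\infty}G(2x)/G(x)>0$.

**THEOREM 1.1.** *An exact gauge exists if and only if $a<\infty$ and*
$$\inf\ \sum_{j=0}^{J-1}\left\{2^j\frac{\kappa(r_j)}{\kappa(r_j-2^j)}+\Big(\int_{r_{j+1}}^{r_j}\kappa(s)\,ds\Big)^+\right\}=0.\tag{1.1}$$
*The infimum is over all $J\ge1$ and all real $r_0,\dots,r_J$ with $r_J=2^J$. The integrals are oriented, and $0/0=0$.*

Roughly, (1.1) asks for sharp drops of $\kappa$ over the widths $1,2,4,\dots$, placed so that the downward moves between them cost little.

**COROLLARY 1.1.** *Let $a<\infty$ and let $N$ be unbounded.*

(i) *If $E(N\log N)<\infty$, an exact gauge exists if and only if $K\notin\mathcal D$.*

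(ii) *If $\liminf_{x\to\infty}K(2x)\log x/K(x)=0$, an exact gauge exists.*

(iii) *If an exact gauge exists, then $K\notin\mathcal D$ and $\liminf_{x\to\infty}K(x)\log x=0$.*

REMARK 1.1. Let $P(N=2^{L_i})=p_i2^{-L_i}$ for $i\ge1$, with the remaining mass at $2$. Then $K(2^{L_i-1})\ge p_i/2$ and $K(2^{L_i})\le\sum_{l>i}p_l$. In both examples below, $a<\infty$, $E(N\log N)=\infty$ and $K\notin\mathcal D$.

- If $L_i=2^{3^i}$ and $p_i=1/L_i$, an exact gauge exists by (ii).
- If $L_i=(i+1)!$ and $p_i=1/i!$, none exists by (iii). Indeed, $K(x)\log_2x\ge(L_i-1)/(2L_i)$ for $2^{L_i-1}\le x\le2^{L_{i+1}-1}$.

Thus Watanabe's criterion does not extend beyond $E(N\log N)<\infty$.

Suppose now that $a<\infty$. The Seneta–Heyde theorem [7, 11] gives constants $c_n$ with $c_{n+1}/c_n\to a$ such that $Z_n/c_n$ converges a.s. to a finite limit $W$, which is a.s. positive on survival. If $E(N\log N)<\infty$, one may take $c_n=a^n$. The *branching measure* is given by $\mu(B_{\mathbf i}):=\lim_n Z_n(\mathbf i)/c_n$, where $Z_n(\mathbf i)$ counts the descendants of $\mathbf i$ in generation $n$.

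Let $k_0\ge2$ be the least integer with $m(k_0)>1$. For an integer $k\ge k_0$, let $W_k$ be the mean-one martingale limit of the branching process with offspring variable $N\wedge k$. Define
$$A(u):=\sup_{k\ge k_0}E\big(u\wedge m(k)W_k\big),\qquad D(u):=a-A(u).$$
The function $A$ is positive, continuous and increasing on $(0,\infty)$, and tends to $a$. Jensen's inequality, applied given the first generation, yields $A\le m$, that is, $D\ge K$.

For a gauge $\phi$, put
$$\Psi_n(y):=\sup_{k\ge k_0}E\big(\phi_n\wedge y\,m(k)W_k\big),$$
so that $\Psi_n(y)=yA(\phi_n/y)$ for $y>0$. This map is continuous, increasing and bounded by $\phi_n$. Hence the decreasing limit $y_n:=\lim_{L\to\infty}\Psi_n\circ\cdots\circ\Psi_{L-1}(\phi_L)$ exists and solves
$$y_n=\Psi_n(y_{n+1}),\qquad n\ge0.\tag{1.2}$$
The $y_n$ are all positive or all zero. Call $\{z_n\}$ a *subsolution* if $0\le z_n\le\Psi_n(z_{n+1})$ for all $n\ge n_0$. By monotonicity, a subsolution satisfies $z_n\le y_n$ for $n\ge n_0$.

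**THEOREM 1.2.** *Let $a<\infty$, let $\phi$ be any gauge, and let $\{y_n\}$ be the maximal solution of (1.2). Then $C_\phi:=\lim_n c_ny_n$ exists in $[0,\infty]$, and*
$$\phi\text{-}H(\partial\mathbf T)=C_\phi W\qquad\text{a.s. on }\{\partial\mathbf T\neq\varnothing\}.$$
*We have $C_\phi>0$ if and only if (1.2) has a positive solution. If $C_\phi<\infty$, then a.s. $\phi\text{-}H=C_\phi\mu$ on the Borel subsets of $\partial\mathbf T$.*

We add two applications. The first settles the critical case left open in Theorem 1.5 and Remark 1.4 of [13].

**THEOREM 1.3.** *Let $a<\infty$, $\theta>1$ and $E(N^\theta)=\infty$. If $\phi(t)=t^\alpha|\log t|^{1/(\theta-1)}$, then $\phi\text{-}H(\partial\mathbf T)=0$ a.s.*

**THEOREM 1.4.** *Suppose that $K(x)\sim\gamma(\log x)^{-p}$ with $\gamma,p>0$. For $b>0$, let*
$$\phi(t)=t^\alpha\exp\big(b|\log t|^{1/(1+p)}\big),\qquad b_*:=\frac{1+p}{p}\Big(\frac{p(1+p)\gamma}{a}\Big)^{1/(1+p)}.$$
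*Then, a.s. on survival, $\phi\text{-}H(\partial\mathbf T)$ is zero for $b<b_*$ and infinite for $b>b_*$.*

REMARK 1.2. For $p>1$, Theorem 1.2(ii) of [13] gives $\phi\text{-}H(\partial\mathbf T\setminus\Delta)=0$ and $\mu(\Delta)=0$ for every $b>0$. The transition at $b_*$ therefore takes place entirely on the exceptional set.

Section 2 collects estimates on covers and truncated trees. Section 3 compares (1.2) with the expected cost of an optimal cover. Section 4 proves the results above.

## 2. Preliminaries

The cutset recursion below is classical; see Falconer [5] and Liu [9]. For $|\mathbf i|\le L$, let $X^L_{\mathbf i}$ be the minimum of $\sum_{\mathbf j\in\Pi}\phi_{|\mathbf j|}$ over the antichains $\Pi$ of the subtree rooted at $\mathbf i$ that meet every descending path from $\mathbf i$ to generation $L$. By compactness and König's lemma, $X^L_{\mathbf i}$ decreases to the infimum $X_{\mathbf i}$ of $\sum\phi_{|\mathbf j|}$ over covers of $B_{\mathbf i}$ by sets $B_{\mathbf j}$ with $\mathbf j\ge\mathbf i$.

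A set of diameter $e^{-n}$ lies in some $B_{\mathbf j}$ with $|\mathbf j|=n$, and a point can be covered at arbitrarily small cost. Thus
$$X_{\mathbf i}=\phi_{|\mathbf i|}\wedge\sum_{\mathbf j\text{ child of }\mathbf i}X_{\mathbf j},\qquad\phi\text{-}H(B_{\mathbf i})=\lim_{n\to\infty}\sum_{\mathbf j\ge\mathbf i,\,|\mathbf j|=n}X_{\mathbf j}.\tag{2.1}$$
Let $x_n$ be the mean of $X_{\mathbf i}$ for a vertex of generation $n$. The $x_n$ are all positive or all zero.

The first lemma is a law of large numbers. Part (i) is in the spirit of an argument of Duquesne [4] for stable trees. Part (ii) reflects Seneta's result [12] that no linear norming exists when $a=\infty$.

**LEMMA 2.1.** (i) *If $a<\infty$, then $c:=\lim c_nx_n$ exists in $[0,\infty]$, and a.s. $\phi\text{-}H(B_{\mathbf i})=c\,\mu(B_{\mathbf i})$ for all $\mathbf i$, where $\infty\cdot0=0$.*

(ii) *If $a=\infty$, no gauge is exact.*

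PROOF. Given the first $n$ generations, the last sum in (2.1), say $H_n$, has mean $Z_n(\mathbf i)x_n$ and variance at most $\phi_nZ_n(\mathbf i)x_n$. Hence $(1+H_n)/(1+Z_n(\mathbf i)x_n)\to1$ in probability. The identity in (i) therefore holds for each subsequential limit $c$ of $c_nx_n$, and it determines $c$.

Suppose that $a=\infty$ and $\phi$ is exact. Then $Z_nx_n$ converges in probability to a finite limit that is positive on survival. On survival, $Z_{n+1}/Z_n\to\infty$ in probability. Hence $x_{n+1}/x_n\to0$, and $Z_nx_{n+1}\to0$ in probability. Since $Z_{n+1}$ is a sum of $N$ copies of $Z_n$, also $Z_{n+1}x_{n+1}\to0$ in probability, a contradiction. □

From now on $a<\infty$. The letter $C$ denotes positive constants that may change from line to line. In this section they depend only on the law of $N$ and on their subscripts.

Given integers $t_n\ge k_0$, we *truncate* a tree by keeping only the first $t_n$ children of each vertex in generation $n$, and we put $P_n:=\prod_{j<n}m(t_j)$. This is a standard device; see [2].

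**LEMMA 2.2.** *If $t_n=O(P_n)$, then $P_n=O(c_n)$ and*
$$\sum_nE\big[(N\wedge t_n)^2\big]/P_n<\infty.\tag{2.2}$$
*If $t_n\asymp P_n$, then $P_n\asymp c_n$.*

PROOF. We have $P_{n+1}/P_n\ge m(k_0)>1$. Splitting according to whether $P_n\le N$ shows that $\sum_n(N\wedge t_n)^2/P_n$ is at most a constant times $N$. This gives (2.2). The generation sizes of the truncated tree, divided by $P_n$, thus form an $L^2$-bounded martingale. Its limit is positive with positive probability, so $P_n=O(c_n)$.

If $t_n\asymp P_n$, then (2.2) gives $\sum P_nP(N>t_n)<\infty$. Truncate by the shifted sequence $\{t_{l+n}\}_n$. The expected number of retained vertices that lose a child is $P_l^{-1}\sum_{n\ge l}P_nP(N>t_n)$, which is less than the survival probability for large $l$. With positive probability, therefore, $\mathbf T$ survives and equals its truncation. On that event $Z_n=O(P_{n+l})=O(P_n)$, so $c_n=O(P_n)$. □

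For nonnegative square-integrable variables $\xi,\xi'$ of mean one, define
$$\zeta(\xi,\xi'):=\sup_f\{Ef(\xi)-Ef(\xi')\},$$
where $f$ ranges over the convex functions on $[0,\infty)$ with $1$-Lipschitz derivative. This is a one-sided version of Zolotarev's metric of order two [14], and we use it as in the contraction method [10]. It satisfies the triangle inequality, and $\zeta(1,\xi)=0$.

Put $\Theta_k\xi:=m(k)^{-1}\sum_{i\le N\wedge k}\xi_i$, where the $\xi_i$ are independent copies of $\xi$, independent of $N$. Then $\Theta_kW_k$ has the law of $W_k$. Taking second moments gives $EW_k^2\le Ck$.

**LEMMA 2.3.** *For any coupling of $\xi$ and $\xi'$, for $0<h<h'$, and for $k,l\ge k_0$,*
$$\zeta(\xi,\xi')\le\tfrac12E(\xi^2-\xi'^2)^+,\qquad\zeta(\Theta_k\xi,\Theta_k\xi')\le\zeta(\xi,\xi')/m(k),\tag{2.3}$$
$$E\big[((\xi-h)^+)^2\big]\le E\big[((\xi'-h)^+)^2\big]+2\zeta(\xi,\xi'),\tag{2.4}$$
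$$E(\xi-h')^+\le E(\xi'-h)^++\zeta(\xi,\xi')/(h'-h),\tag{2.5}$$
$$\zeta(W_k,W_l)\le Ck\,|m(k)-m(l)|.\tag{2.6}$$

PROOF. Since the means agree, we may assume $f(0)=f'(0)=0$. Then $0\le f'(s)\le s$, which gives the first bound in (2.3). For the second, condition on $N$ and replace the summands one at a time. Each replacement costs at most $\zeta(\xi,\xi')/m(k)^2$. For (2.4) and (2.5), take $f(s)=((s-h)^+)^2/2$ and $f(s)=\int_h^{h'}(s-r)^+dr$, respectively.

By the triangle inequality and (2.3),
$$(1-1/m(l))\,\zeta(W_k,W_l)\le\zeta(\Theta_kW_k,\Theta_lW_k).$$
Couple the last two variables through the sums $\Sigma_j:=\sum_{i\le N\wedge j}W_{k,i}$ of copies of $W_k$. If $l\ge k$, the right side is at most $(m(k)^{-2}-m(l)^{-2})E\Sigma_k^2$. If $l<k$, it is at most
$$E(\Sigma_k^2-\Sigma_l^2)=(m(k)-m(l))\operatorname{Var}W_k+E\big[(N\wedge k)^2-(N\wedge l)^2\big].$$
Both bounds are at most $Ck|m(k)-m(l)|$. □

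**LEMMA 2.4.** *Let $k\ge k_0$ and $h>0$.*

(i) *Let $\Sigma=\sum_{i\le N\wedge k}Y_i$, where the $Y_i$ are i.i.d., independent of $N$, with $0\le Y_i\le b$ and $EY_i\le1$. Then*
$$E\big[\Sigma^2-(\Sigma\wedge h)^2\big]\le(2h+2b+k)E(\Sigma-h)^+.$$

(ii) $E\big[((W_k-h)^+)^2\big]\le C(h+k)E(W_k-h)^+$.

PROOF. (i) On $\{\Sigma>h\}$, condition on $N$ and on the summands up to the first partial sum exceeding $h$. The overshoot $o$ is at most $b$. The remaining sum has mean $\rho\le k$ and variance at most $b\rho$. So $\Sigma-h$ has conditional mean $o+\rho$ and conditional second moment at most $(2b+k)(o+\rho)$. Now use $\Sigma^2-h^2=2h(\Sigma-h)+(\Sigma-h)^2$.

(ii) Put $p:=E(W_k-h)^+$ and $\Gamma:=E[W_k^2-(W_k\wedge h)^2]$. Write $W_k=m(k)^{-1}\sum_{i\le N\wedge k}W_{k,i}$, and let $Y\le W_k$ be obtained by replacing each $W_{k,i}$ with $W_{k,i}\wedge h$. Expanding the squares gives
$$EW_k^2-EY^2\le\Gamma/m(k)+2kp.$$
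By (i), applied at the level $m(k)h$,
$$EY^2-E\big[(W_k\wedge h)^2\big]\le E\big[Y^2-(Y\wedge h)^2\big]\le(4h+k)p.$$
Adding yields $\Gamma\le C(h+k)p$, and $\Gamma$ dominates the left side of (ii). □

For $u\ge1$ and $t=\lceil k_0u\rceil$, we have $t\ge2u$, and hence
$$uP(N>t)\le\tfrac12tP(N>t)\le m(t)-m(u).\tag{2.7}$$

**LEMMA 2.5.** *Let $u\ge1$, $t=\lceil k_0u\rceil$, $\varepsilon=m(t)-A(u)$ and $h=u/A(u)$. For $\lambda>1$ and $g\ge h$,*
$$E(W_t-\lambda g)^+\le C_\lambda\,\varepsilon h/g.$$

PROOF. Fix $k\ge k_0$. Put $b:=E(u\wedge m(k)W_k)$ and $\varepsilon':=m(t)-b\ge m(t)-m(u)$. We claim that $|m(k)-m(t)|\le C\varepsilon'$. For $k\le t$, this follows from $b\le m(k)\le m(t)$.

For $k>t$, let $\Sigma:=\sum_{i\le N\wedge t}W_{k,i}$. Since $b\le E(u\wedge\Sigma)+uP(N>t)$, (2.7) gives $E(\Sigma-u)^+\le2\varepsilon'$. Superadditivity of $s\mapsto(s-u)^+$ and Jensen's inequality give
$$E(\Sigma-u)^+\ge E(W_k-u)^+\ge E\Big(\frac{N\wedge k}a-u\Big)^+\ge\frac{m(k)-m(au)}a.$$
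Also $m(au)-m(t)\le auP(N>t)\le a\varepsilon'$. The claim follows.

Consequently,
$$E(W_k-u/b)^+\le E(W_k-u/m(k))^+=1-b/m(k)\le C\varepsilon'.$$
Since $t\le Cu/b$, (2.5) and (2.6) yield $E(W_t-\sqrt\lambda\,u/b)^+\le C_\lambda\varepsilon'$. Choose $k$ so that $b$ approaches $A(u)$, and then apply Lemma 2.4(ii). We obtain
$$E\big[((W_t-\sqrt\lambda\,h)^+)^2\big]\le C_\lambda h\varepsilon.$$
Finally, $(\lambda-\sqrt\lambda)\,g\,(s-\lambda g)^+\le((s-\sqrt\lambda\,h)^+)^2$ for all $s$. □

**LEMMA 2.6.** (i) *There is $C_0\ge1$ such that $D(Mu)\le C_0(K(u)+D(u)/M)$ for all $u>0$ and $M\ge1$.*

(ii) *For integers $p\ge2$ and $k\ge k_0$, we have $D(u)\le K(k)+C_pu^{1-p}E[(N\wedge k)^p]$.*

(iii) *If $N$ is unbounded, then $D\in\mathcal D$ if and only if $K\in\mathcal D$.*

PROOF. The definition of $A$ gives, for $k\ge k_0$,
$$D(u)\le K(k)+aE(W_k-u/a)^+.\tag{2.8}$$

(i) For $u\ge1$ and $M\ge2a/A(1)$, apply (2.8) at $Mu$ with $k=\lceil k_0u\rceil$. Then use Lemma 2.5 with $\lambda=2$ and $g=Mu/(2a)$, noting that $\varepsilon\le D(u)$. The other cases are immediate, because $D$ is decreasing, $D\le a$, and $K(u)\ge a-1$ for $u<1$.

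(ii) Put $\nu_q:=E[(N\wedge k)^q]/m(k)$. Lyapunov's inequality for the size-biased law gives $\nu_q\le\nu_p^{(q-1)/(p-1)}$ for $1\le q\le p$. All moments of $W_k$ are finite, since $N\wedge k$ is bounded. Expanding the $p$th power of $\Theta_kW_k$, we get
$$(m(k)^p-m(k))EW_k^p\le C_p\sum\nu_r\prod_{i=1}^rEW_k^{p_i},$$
where the sum is over $r\ge2$ and positive integers with $p_1+\dots+p_r=p$. By induction, $EW_k^p\le C_p\nu_p$. Now use (2.8).

(iii) Suppose that $G\in\{K,D\}$ belongs to $\mathcal D$. For some $q>0$, we have $G(Mu)\ge M^{-q}G(u)/C$ for all $u>0$ and $M\ge1$. Fix an integer $p>q+1$. Since $sP(N>s)\le2G(s/2)$, integration gives $E[(N\wedge k)^p]\le Ck^{p-1}G(k)$. By (ii),
$$D(Mk)\le K(k)+CM^{1-p}G(k).$$
Take $M=1$ if $G=K$, and $M$ large if $G=D$. In both cases $K(k)\le D(k)\le CK(k)$ for $k\ge k_0$. By monotonicity, both functions belong to $\mathcal D$. □

## 3. Limit theorems for $\{x_n\}$ and $\{y_n\}$

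Let $\{s_n\}$ be one of these two sequences, and assume that it is positive. Define
$$u_n:=\phi_n/s_{n+1},\qquad b_n:=s_n/s_{n+1},\qquad t_n:=\lceil k_0u_n\rceil,\qquad w_n:=s_nP_n,$$
$$\varepsilon_n:=m(t_n)-b_n,\qquad\eta_n:=\varepsilon_n+|m(t_{n+1})-m(t_n)|,\qquad R_n:=\sum_{j\ge n}\phi_j\eta_j/w_j.$$
We have $s_n\le\phi_n$ and $b_n\le m(u_n)$. For $s=x$, this follows from (2.1) and Jensen's inequality. Hence $u_n\ge1$, $u_{n+1}\le au_n$, and $w_n$ increases to a limit $w_\infty\le\infty$. Moreover,
$$t_{n+1}\le Ct_n,\qquad t_n\le C\phi_nP_n/w_n.\tag{3.1}$$

Fix $1<\lambda<m(k_0)$ and $0<c<w_\infty$. Constants in this section may depend on both. Put
$$g_n:=\phi_nP_n/c,\qquad S:=\{n\ge1:\lfloor\log_\lambda\phi_n\rfloor<\lfloor\log_\lambda\phi_{n-1}\rfloor\}.$$
Note that $\phi_n/s_n=cg_n/w_n\le g_n$ for large $n$.

**LEMMA 3.1.** *We have $\sum_n\eta_n/w_n<\infty$, $R_n/\phi_n\to0$ and $\sum_{n\in S}R_n/\phi_n<\infty$.*

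PROOF. The terms $\varepsilon_n/w_n=m(t_n)(1/w_n-1/w_{n+1})$ are summable. By (3.1) and (2.7),
$$(m(t_{n+1})-m(t_n))^+\le Ct_nP(N>t_n)\le C\varepsilon_n.$$
Thus $\eta_n\le C\varepsilon_n+m(t_n)-m(t_{n+1})$. Summation by parts bounds the partial sums of $(m(t_n)-m(t_{n+1}))/w_n$ above by $a/w_0$. This proves the first assertion, and the second follows. For the third, exchange the sums and use $\sum_{n\in S,\,n\le j}1/\phi_n\le C/\phi_j$. □

**PROPOSITION 3.1.** *If $s=x$, then $\liminf_n y_nP_n\ge w_\infty$.*

PROOF. Let $\xi_n$ have the law of $X_{\mathbf i}/x_n$ for $|\mathbf i|=n$. By (2.1), we may write
$$b_n\xi_n=u_n\wedge\sum_{i\le N}\xi_{n+1,i},\qquad\xi_{n+1,i}\le u_n.$$
Let $\Sigma$ be this sum restricted to $i\le N\wedge t_n$. Then $\xi_n\ge(\Sigma\wedge u_n)/m(t_n)$. Also, by (2.7),
$$E(\Sigma-u_n)^+\le\varepsilon_n+u_nP(N>t_n)\le2\varepsilon_n.$$
So (2.3) and Lemma 2.4(i) give $\zeta(\Theta_{t_n}\xi_{n+1},\xi_n)\le Ct_n\varepsilon_n$.

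Put $d_n:=\zeta(W_{t_n},\xi_n)$. The triangle inequality, (2.3) and (2.6) now give
$$d_n\le d_{n+1}/m(t_n)+Ct_n\eta_n.$$
Since $d_n/P_n\le Ct_n/P_n\to0$, iteration and (3.1) yield $d_n\le CP_nR_n$.

Let $\gamma_n:=E[((W_{t_n}-g_n)^+)^2]/g_n$. For large $n$ we have $\xi_n\le g_n$, so (2.4) gives $\gamma_n\le CR_n/\phi_n$. Hence $\sum_{n\in S}\gamma_n<\infty$. If $n+1\notin S$, then $g_{n+1}\ge g_nm(k_0)/\lambda$, and (2.4), (2.6) and (3.1) give
$$\gamma_{n+1}\le\frac{\lambda}{m(k_0)}\gamma_n+C\frac{\eta_n}{w_n}.$$
It follows that $\sum_n\gamma_n<\infty$.

The numbers $p_n:=E(W_{t_n}-\lambda g_n)^+$ are less than $1$ and at most $\gamma_n/(\lambda-1)$, so they are summable. Define
$$z_n:=\frac c{\lambda P_n}\prod_{j\ge n}(1-p_j).$$
Then $z_{n+1}m(t_n)=z_n/(1-p_n)\le\phi_n/(\lambda g_n)$. Therefore
$$\Psi_n(z_{n+1})\ge\frac{z_n}{1-p_n}E(\lambda g_n\wedge W_{t_n})=z_n.$$
Thus $y_n\ge z_n$, and $\liminf y_nP_n\ge c/\lambda$. Let $\lambda\downarrow1$ and $c\uparrow w_\infty$. □

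**PROPOSITION 3.2.** *If $s=y$, then $\liminf_n x_nP_n\ge w_\infty$.*

PROOF. Now $b_n=A(u_n)$ and $u_n/A(u_n)=cg_n/w_n$. For large $n$, Lemma 2.5 gives
$$E(W_{t_n}-\lambda g_n)^+\le C\varepsilon_n/w_n\le CR_n/\phi_n.$$
Fix $L$, and define $\Xi_L:=1$ and $\Xi_n:=\Theta_{t_n}\Xi_{n+1}$ for $n<L$. Starting from $\zeta(1,W_{t_L})=0$ and iterating with (2.3), (2.6) and (3.1), we get $\zeta(\Xi_n,W_{t_n})\le CP_nR_n$. By (2.5), for large $n$ and uniformly in $L\ge n$,
$$E(\Xi_n-\lambda^2g_n)^+\le CR_n/\phi_n.\tag{3.2}$$

Take a vertex $\mathbf i$ in such a generation $n$, and truncate its subtree by $\{t_j\}$. Give mass $c\lambda^{-3}/P_L$ to each retained vertex in generation $L$. Let $\nu(\mathbf j)$ be the total mass in the subtree rooted at $\mathbf j$. For a retained vertex in generation $j$, this has the law of $c\lambda^{-3}\Xi_j/P_j$.

Put $S':=\{n\}\cup(S\cap(n,L])$, and let $\Pi$ attain $X^L_{\mathbf i}$. Assign to each $\mathbf j\in\Pi$ its last ancestor $\mathbf j'$, possibly $\mathbf j$ itself, whose generation is in $S'$. Then $\phi_{|\mathbf j|}\ge\phi_{|\mathbf j'|}/\lambda$. Grouping the vertices of $\Pi$ by $\mathbf j'$ and using superadditivity, we get
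$$\nu(\mathbf i)-X^L_{\mathbf i}\le\sum_{\mathbf j\in\Pi}(\nu(\mathbf j)-\phi_{|\mathbf j|})^+\le\sum_{\mathbf j'\ge\mathbf i,\ |\mathbf j'|\in S'}(\nu(\mathbf j')-\phi_{|\mathbf j'|}/\lambda)^+.$$
The expected number of retained vertices in generation $j$ is $P_j/P_n$. Thus (3.2) gives
$$P_nEX^L_{\mathbf i}\ge c\lambda^{-3}\Big(1-C\sum_{j\in S'}R_j/\phi_j\Big).$$
Let $L\to\infty$ and then $n\to\infty$, using Lemma 3.1. Finally, let $\lambda\downarrow1$ and $c\uparrow w_\infty$. □

## 4. Proof of the main theorems

PROOF OF THEOREM 1.2. By Propositions 3.1 and 3.2, the sequences $x$ and $y$ are both zero or both positive. Suppose that they are positive. For either choice of $s$, (3.1) and Lemma 2.2 give $P_n=O(c_n)$. In particular, $\liminf c_ns_n>0$.

If $w_\infty=\infty$ for one of the two choices, then both $c_nx_n$ and $c_ny_n$ tend to infinity. Otherwise the propositions give $\liminf y_n/x_n\ge1$ and $\liminf x_n/y_n\ge1$, so $x_n\sim y_n$. In all cases $\lim c_ny_n=\lim c_nx_n$. Lemma 2.1(i) completes the proof, since a finite Borel measure on $\partial\mathbf T$ is determined by its values on the sets $B_{\mathbf i}$. □

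For bounded $N$, (1.1) holds trivially, and an exact gauge exists by Theorem 1.3 of [13]. From now on $N$ is unbounded. Put $\delta(r):=D(e^r)$, so that $0<\kappa\le\delta\le a$. For $h\in\{\kappa,\delta\}$, let $(E_h)$ denote (1.1) with $h$ in place of $\kappa$.

A *chain of rank $i$ from $R$* is a sequence $(r_{i-1},\dots,r_J)$ with $J\ge i$, $r_{i-1}=R$ and $r_J=2^J$. Its *$h$-cost* is
$$\sum_{j=i}^{J-1}2^j\frac{h(r_j)}{h(r_j-2^j)}+\sum_{j=i-1}^{J-1}\Big(\int_{r_{j+1}}^{r_j}h\Big)^+.$$
Let $Q_h(i)$ be the supremum over $R$ of the infimum of these costs.

**LEMMA 4.1.** (i) *Along any sequence of sums in $(E_h)$ tending to zero, $J\to\infty$ and $\min_jr_j\to\infty$.*

(ii) *$(E_h)$ holds if and only if $K\notin\mathcal D$ and $Q_h(i)\to0$ as $i\to\infty$.*

(iii) *$(E_\kappa)$ and $(E_\delta)$ are equivalent.*

PROOF. (i) The ratio terms are at least $h(r_j)/a$, so $\min_{j<J}r_j\to\infty$. The integral terms then add up to at least $\int_{2^J}^{2^J+1}h$ along any subsequence on which $J$ is bounded. Hence $J\to\infty$.

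(ii) By Lemma 2.6(iii), $K\notin\mathcal D$ is equivalent to $\inf_Rh(R)/h(R-1)=0$. Under $(E_h)$, this follows from the term $j=0$. By (i), discarding initial terms also gives $Q_h(i)=0$ for every $i$. Conversely, we can extend a chain of rank $i$ from $R$ by setting $r_0=\dots=r_{i-1}=R$. This adds at most $2^ih(R)/h(R-1)$ to the cost. Choose first $i$ and then $R$.

(iii) Let $i$ be large. For $j\ge i-1$, write $M:=2^j$ and $\theta:=2C_0e^{-M}\le1/2$. Lemma 2.6(i) gives
$$\delta(s+M)\le C_0\kappa(s)+\theta\delta(s)/2.\tag{4.1}$$
The sum of $M\theta$ over $j\ge i-1$ tends to zero as $i\to\infty$. We transform a chain of rank $i$ into one of rank $i+1$ in two ways.

First put $r'_{j+1}:=r_j+2^j$ for $i-1\le j\le J$. By (4.1),
$$\frac{\delta(r'_{j+1})}{\delta(r'_{j+1}-2M)}\le C_0\frac{\kappa(r_j)}{\kappa(r_j-M)}+\theta.$$
The term $(\int_{r'_{j+2}}^{r'_{j+1}}\delta)^+$ vanishes unless $r_j>r_{j+1}$. In that case it is at most $I:=\int_{r_{j+1}}^{r_j}\delta(s+M)\,ds$, and (4.1) gives
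$$I\le C_0\int_{r_{j+1}}^{r_j}\kappa+\theta(I+aM).$$
Hence $Q_\delta(i+1)\le CQ_\kappa(i)+o(1)$.

For the converse, fix $i\le j<J$ and put $\sigma_n:=r_j-nM$. Let $l\ge0$ be the least integer with $\delta(\sigma_{l+1})\le2C_0\kappa(\sigma_{l+2})$. It exists because $\kappa(-\infty)=a$. By (4.1), $\delta(\sigma_n)\le\theta\delta(\sigma_{n+1})$ for $1\le n\le l$. Thus $r'_{j+1}:=\sigma_l\le r_j$ satisfies
$$\frac{\kappa(r'_{j+1})}{\kappa(r'_{j+1}-2M)}\le2C_0\Big(\frac{\delta(r_j)}{\delta(r_j-M)}+\theta\Big),\qquad\int_{r'_{j+1}}^{r_j}\delta\le2aM\theta.$$
With $r'_i:=R$ and $r'_{J+1}:=2^{J+1}$, this gives $Q_\kappa(i+1)\le CQ_\delta(i)+o(1)$. Now apply (ii). □

Put $\beta(r):=\log A(e^r)$. This continuous function increases to $\alpha$, and $\alpha-\beta(r)\asymp\delta(r)$ on $[0,\infty)$. Fix $r_*\ge0$ with $\beta(r_*)\ge\alpha/2$.

For a positive solution $\{z_n\}$ of (1.2), let $U_n:=\log(\phi_n/z_{n+1})$. Then $\log(z_n/z_{n+1})=\beta(U_n)$, and the interval
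$$F_n:=[U_n-\beta(U_n),\,U_{n-1}]$$
has length $\log(\phi_{n-1}/\phi_n)$. We regard $\{U_n\}$ as a continuous path: in step $n$ it falls from $U_{n-1}$ through $F_n$, and then rises by $\beta(U_n)$.

**LEMMA 4.2.** *Suppose that $U_n\to\infty$.*

(i) *If $\sum_n\int_{F_n}\delta(s)\,ds<\infty$, then $c_nz_n$ is bounded.*

(ii) *If $c_nz_n$ is bounded, then $\sum_n\int_{F_n}\delta(s+\alpha)\,ds<\infty$.*

PROOF. For $r\ge r_*$, let $V(r):=\int_{r_*}^rds/\beta(s)$, so that $1/\alpha\le V'\le2/\alpha$. We first show that
$$V(\log c_n)=n+O(1).\tag{4.2}$$
Define a truncation recursively by $t_n:=\lceil k_0P_n\rceil$. By Lemma 2.2, $P_n\asymp c_n$. By Lemma 2.6(ii) with $p=2$ and by (2.2), $\sum(m(t_n)-A(t_n))<\infty$. For large $n$,
$$V(\log P_{n+1})-V(\log P_n)=\log m(t_n)/\beta(\sigma_n)$$
with some $\sigma_n=\log t_n+O(1)$. The intervals between $\sigma_n$ and $\log t_n$ have bounded overlap, so $\sum|\beta(\sigma_n)-\beta(\log t_n)|<\infty$. The displayed increments thus differ from $1$ by a summable sequence, which proves (4.2).

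Below, sums run over $n_0<j\le n$ with $n_0$ fixed and large. Put $L_n:=\sum|F_j|$. Since $-\log z_{n+1}=U_n+L_n+O(1)$, (4.2) shows that $c_nz_n$ is bounded if and only if $n-V(U_n+L_n)$ is bounded above.

Monotonicity of $\beta$ gives
$$V(U_j+\alpha)-V(U_j+\alpha-\beta(U_j))\le1\le V(U_j)-V(U_j-\beta(U_j)),$$
$$V(U_n)+L_n/\alpha\le V(U_n+L_n)\le V(U_n+\alpha)+L_n/\beta(U_n+\alpha).$$
Sum the first line over $j$ and combine it with the second. Up to bounded terms,
$$\sum\int_{F_j}\Big(\frac1{\beta(s+\alpha)}-\frac1{\beta(U_n+\alpha)}\Big)ds\ \le\ n-V(U_n+L_n)\ \le\ \sum\int_{F_j}\Big(\frac1{\beta(s)}-\frac1\alpha\Big)ds.$$
The upper bound proves (i). For (ii), let $n\to\infty$ along the times at which $U_n=\max_{j\le n}U_j$. The integrands on the left are then nonnegative, and Fatou's lemma applies. □

PROOF OF THEOREM 1.1. By Lemmas 2.1(ii) and 4.1(iii), it remains to show that an exact gauge exists if and only if $(E_\delta)$ holds.

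*Necessity.* Let $\phi$ be exact, and take $z=y$. Since $0<C_\phi<\infty$, we have $y_n/y_{n+1}\to a$. As $\delta>0$, this forces $U_n\to\infty$. Fix a large $i$, a real $R$ and $\eta>0$. By Lemma 4.2(ii), there is $n_i$ such that
$$U_n\ge R\vee2^{i+2}\quad(n\ge n_i),\qquad\sum_{n>n_i}\int_{F_n}\delta(s+\alpha)\,ds<\eta.\tag{4.3}$$

Divide the times after $n_i$ into successive blocks $I_j=(n_j,n_{j+1}]$, $j\ge i$, as follows. Within $I_j$, put $\rho_n:=\beta(U_n)-\beta(U_n-2^j)$. End the block as soon as the sum of its $\rho_n$ reaches $2^{j-3}$. A block may be infinite.

We claim that $U_n<2^{J+2}$ for some $J$ and some $n\in I_J$. Otherwise $\rho_n\le\alpha-\beta(0)\le2^{i-3}$ always. Then $M_n:=1+\sum_{n_i<l<n}\rho_l$ satisfies $M_{n+1}\le2^j$ for $n\in I_j$. The sequence $z'_n:=e^{M_n}y_n$ therefore satisfies
$$\log(z'_n/z'_{n+1})=\beta(U_n-2^j)\le\beta(U_n-M_{n+1})=\log A(\phi_n/z'_{n+1}).$$
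It is a subsolution exceeding $y$, which is impossible.

Let $n^*\in I_J$ be the first time given by the claim. By (4.3), $J>i$. For $i\le j<J$, we have $U_n\ge2^{j+2}$ on $I_j$ and $U_{n_j}\ge2^{j+1}$. Put $f(s):=\beta(s+\alpha)-\beta(s-2^j)$. The rise in a step $n\in I_j$ has length at least $\alpha/2$, and $f\ge\rho_n$ on it. Summing over the block gives
$$\frac\alpha2\,2^{j-3}\le\int_{U_{n_j}}^\infty f+\sum_{n\in I_j}\int_{F_n}f.$$
The first integral is at most $(2^j+\alpha)(\alpha-\beta(2^j))=o(2^j)$. On the intervals $F_n$, we have $f(s)\le C\delta(s-2^j)$. Since $i$ is large, it follows that $\sum_{n\in I_j}\int_{F_n}\delta(s-2^j)\,ds\ge2^j/C$. Hence some $\sigma_j\in\bigcup_{n\in I_j}F_n$ satisfies
$$2^j\frac{\delta(\sigma_j+\alpha)}{\delta(\sigma_j-2^j)}\le C\sum_{n\in I_j}\int_{F_n}\delta(s+\alpha)\,ds,\tag{4.4}$$
where $C$ depends only on the law of $N$.

Form a chain of rank $i+3$ from $R$ by setting $r_{j+3}:=\sigma_j+\alpha$ for $i\le j<J$, and $r_{J+3}:=2^{J+3}$. By (4.3) and (4.4), its ratio terms add up to at most $C\eta$. The path visits $U_{n_i},\sigma_i,\dots,\sigma_{J-1},U_{n^*}$ in this order, and it moves down only through the intervals $F_n$. Since $R\le U_{n_i}$ and $2^{J+3}\ge U_{n^*}+\alpha$, the integral terms add up to at most $\eta$.

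As $R$ and $\eta$ were arbitrary, $Q_\delta(i+3)=0$ for all large $i$. Also, (4.4) with $j=i$ and $\eta\downarrow0$ shows that $D\notin\mathcal D$. Lemmas 2.6(iii) and 4.1(ii) give $(E_\delta)$.

*Sufficiency.* The construction develops an idea of [13, Theorem 3.3 and Lemma 4.4], where the factor $a^n\phi_n$ is held at places where a tail drops sharply and is then lowered.

By Lemma 4.1(i), we can choose sequences $(r^l_0,\dots,r^l_{J_l})$, $l\ge1$, with entries at least $r_*$, whose sums in $(E_\delta)$ are at most $2^{-l}$, and such that
$$\min_jr_j^{l+1}\ge1+\max_jr_j^l,\qquad\delta(2^{J_l})\le2^{-l}.$$
Start from $U_0:=r_0^1+\alpha$. In stage $l$, dropping the index $l$, visit the targets $\tau=r_j+\alpha$, $0\le j\le J$, in order, by the following rules.

1. While $U_{n-1}<\tau-\beta(\tau)$, choose $U_n\in(U_{n-1},\tau)$ with $U_n-\beta(U_n)=U_{n-1}$. This is possible by continuity, and each such step rises by at least $\alpha/2$.
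2. Then put $U_n:=\tau$.
3. If $j<J$, stay at $\tau$ for $\lceil2^{j+1}a/\delta(r_j-2^j)\rceil$ further steps.

Define $z_0:=1$, $z_{n+1}:=z_ne^{-\beta(U_n)}$ and $\phi_n:=e^{U_n}z_{n+1}$. We always have $U_n-\beta(U_n)\le U_{n-1}$, so $\phi_n$ decreases. It tends to zero because of rule 3. Interpolate to obtain a gauge $\phi$. Then $z$ solves (1.2), and $U_n\to\infty$.

Consider $\int_{F_n}\delta$. It vanishes under rule 1 and is at most $\alpha\delta(r_j)$ under rule 3. Under rule 2 it is at most $\alpha\delta(r_j)+(\int_{r_j}^{r_{j-1}}\delta)^+$, the last term being absent for $j=0$. Since $\delta\le a$, stage $l$ contributes at most $C2^{-l}$ in total. By Lemma 4.2(i), $c_nz_n$ is bounded.

It remains to compare $z$ with the maximal solution $y\ge z$. Put $M_n:=\log(y_n/z_n)$. Since $y_{n+1}\le\phi_n$,
$$M_{n+1}\le U_n,\qquad M_{n+1}-M_n=\beta(U_n)-\beta(U_n-M_{n+1})\ge0.\tag{4.5}$$
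Suppose that $M_n\ge\alpha+1+2^j$ on arrival at a target $j<J$. Each step of the ensuing stay increases $M_n$ by at least
$$\beta(r_j)-\beta(r_j-2^j)\ge\frac{\delta(r_j-2^j)-\delta(r_j)}a\ge\frac{\delta(r_j-2^j)}{2a}.$$
Thus $M_n\ge\alpha+1+2^{j+1}$ at the next target. If $M_n$ ever reached $\alpha+2$, then at the last target of the following stage we would have $M_n\ge\alpha+1+2^J>U_n$. This contradicts (4.5). Hence $z_n\le y_n\le e^{\alpha+2}z_n$, and Theorem 1.2 gives $0<C_\phi<\infty$. □

PROOF OF COROLLARY 1.1. (i) The hypothesis is equivalent to $\int_0^\infty\kappa<\infty$. The chain $(R,2^i)$ shows that $Q_\kappa(i)\le\int_{2^i}^\infty\kappa\to0$. Apply Lemma 4.1(ii).

(ii) Take $r_0=\dots=r_{J-1}=r:=\log(2x)$, with $J$ the least integer such that $2^J\ge r$. For large $x$, the sum in (1.1) is at most $2rK(2x)/K(x)$.

(iii) Lemma 4.1(ii) gives $K\notin\mathcal D$. For a sum in (1.1), let $r:=\max_{j<J}r_j$. If $r\ge2^{J+1}$, the integral terms add up to at least $r\kappa(r)/2$. Otherwise the ratio term with $j=J-1$ is at least $r\kappa(r)/(4a)$. Now use Lemma 4.1(i). □

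In the last two proofs, when $y$ is positive, put $v_n:=a^ny_n$ and $u_n:=\phi_n/y_{n+1}\ge1$. Then $v_n$ increases, and
$$v_n/v_{n+1}=1-D(u_n)/a\le1-K(u_n)/a.\tag{4.6}$$

PROOF OF THEOREM 1.3. Let $q:=\theta-1$ and suppose that $y$ is positive. For large $n$ we have $u_n^q=a^qn/v_{n+1}^q$. Together with (4.6), this gives
$$u_{n+1}^q-u_n^q\le a^qv_{n+1}^{-q},\qquad v_n^{-q}-v_{n+1}^{-q}\ge(q/a)\,v_{n+1}^{-q}K(u_n).$$
Hence $\sum K(u_n)(u_{n+1}^q-u_n^q)^+<\infty$. The sequence $u_n$ is unbounded, since otherwise $v_n$ would grow geometrically, contradicting $u_n\ge1$. Therefore $\int_1^\infty K(u)u^{q-1}du<\infty$, that is, $E(N^\theta)<\infty$. This contradiction shows that $C_\phi=0$. □

PROOF OF THEOREM 1.4. Since $K$ is slowly varying,
$$E[(N\wedge k)^2]=2\int_0^kK(s)\,ds-2kK(k)=o(kK(k)).$$
Lemma 2.6(ii), with exponent $2$ and $k=\lceil u\rceil$, gives $D(u)\sim K(u)$. Put $\chi:=1/(1+p)$ and $\Lambda:=(1+p)\gamma/a$. Then $b_*=\min_{\tau>0}(\tau+\Lambda\tau^{-p})$.

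If $b>b_*$, choose $\tau>0$ with $b-\tau>\Lambda\tau^{-p}$, and let $z_n:=a^{-n}\exp((b-\tau)n^\chi)$. Then
$$1-\frac{z_n}{az_{n+1}}\sim\chi(b-\tau)n^{\chi-1},\qquad\frac{D(\phi_n/z_{n+1})}a\sim\chi\Lambda\tau^{-p}n^{\chi-1}.$$
So $z$ is a subsolution and $C_\phi>0$. Since $K\in\mathcal D$, Corollary 1.1(iii) forces $C_\phi=\infty$.

Conversely, suppose that $y$ is positive, and let $\ell:=\liminf n^{-\chi}\log v_n\in[0,b]$. For $\tau>b-\ell$, we eventually have $\log u_n\le\tau n^\chi$. Taking logarithms in (4.6) and summing gives $\ell\ge\Lambda\tau^{-p}$. Hence $\ell+\tau\ge b_*$. Letting $\tau\downarrow b-\ell$, we obtain $b\ge b_*$. □

CONCLUDING REMARKS. Theorem 1.1 settles the existence problem for all supercritical offspring distributions. The evaluation of individual gauges in Theorem 1.2 requires a finite mean. For $a=\infty$ we have shown only that no gauge is exact, which leaves the following question.

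PROBLEM. When $a=\infty$, for which gauges is $\phi\text{-}H(\partial\mathbf T)$ positive with positive probability?
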